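\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Splitting off marked points]{Splitting off marked points, and the
ample cones of Fulton--MacPherson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
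A function $h$ on the splits of a set of $n$ marks defines a divisor class
on $\M_{0,n}$. We prove that the nef functions and the semiample functions
are preserved, in every characteristic, when a mark $j$ is removed by the
nonlinear rule $S\mapsto\min\{h(S),h(S\cup\{j\})\}$. Nef divisors can
therefore be glued along arbitrary networks. In particular, the minimum cuts
of any rationally weighted graph with $n$ terminals define a semiample
divisor on $\M_{0,n}$. We then show that the cone of nef functions on $n+1$
marks is exactly the nef cone of the Fulton--MacPherson space $\bP^d[n]$,
for every $d\ge2$. The same cone determines the nef cones of the spaces
$T_{d,n}$ of pointed trees of projective spaces, and of $X[n]$ for every
flag variety $X$. These cones are given by explicit inequalities for
$n\le7$, and the same inequalities fail to define them for large $n$.
\end{abstract}

\maketitle

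\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic.

The Fulton--MacPherson space $X[n]$ compactifies the configurations of $n$
points on a smooth projective variety $X$ of dimension $d$ \cite{FM}. Its
fiber over a point of the small diagonal is the variety $T_{d,n}$ of Chen,
Gibney and Krashen \cite{CGK}, and $T_{1,n}$ is $\M_{0,n+1}$. One motivation
for \cite{CGK} was the theorem of Gibney, Keel and Morrison \cite{GKM} that
reduces the ample cone of $\M_{g,n}$ to genus zero. The ample divisors on
$T_{d,n}$ found in \cite{CGK} fill a simplicial subcone of the ample cone.
This paper reduces the whole cone to genus zero, and establishes a new
closure property of the genus zero cones.

For a long time the F-conjecture predicted that a divisor on $\M_{0,n}$ is
nef as soon as it has nonnegative degree on the one-dimensional strata. This
is true for $n\le8$ \cite{KM,FeM}. Alexeev has recently shown that it is
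false for large $n$ in every characteristic \cite{Ale0,Alep}. Nefness thus
cannot be tested on the strata, and it matters which operations on divisors
preserve it.

Many families of nef divisors are known. They come from GIT quotients
\cite{AS}, from conformal blocks \cite{Fak}, and from effective sums of
boundary divisors \cite{GM,Fed}. Pixton \cite{Pix} found a nef divisor that
is not such a sum. The operation studied here takes arbitrary nef divisors
as its input, so it applies to all of these.

The operation has a model in graph theory. The minimum cut function of a
graph is obtained by minimizing over the positions of the interior vertices,
and Lov\'asz's method of splitting off edges removes these vertices one at a
time \cite{Lov}. Minimum cut functions also form the holographic entropy
cone of \cite{BNO}. They satisfy an inequality known as monogamy of mutual
information \cite{HHM}, which is the inequality imposed by a one-dimensional
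stratum of $\M_{0,n}$.

\subsection{Summary of Results}\ \\

\noindent\textit{Splitting off a mark}

Let $V$ be a finite set, and let $h$ be a function on its subsets with
$h(\emptyset)=0$ and $h(S)=h(V\setminus S)$. It defines a class $L(h)$ on
$\M_{0,V}$ by \eqref{class}. We call $h$ nef, or semiample, if $L(h)$ is so
and $h(\{a,b\})\le h(\{a\})+h(\{b\})$ for all $a\ne b$.

\begin{theorem*}[\ref{split}]
If $h$ is nef (resp.\ semiample) and $j\in V$, then
\[
h^j(S)=\min\{h(S),\,h(S\cup\{j\})\}
\]
is a nef (resp.\ semiample) function on $V\setminus\{j\}$.
\end{theorem*}

In the proof, a section of $L(h)$ is regarded as a binary form in the $j$th
point. The invariants of this form are sections of multiples of $L(h^j)$.
They have no common zero, because every stable curve has a component on
which the form can be made semistable.

\bigskip
\noindent\textit{Networks}

Nef functions may consequently be glued along any number of marks, in any
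pattern, with the glued marks then removed (Theorem~\ref{network}). Minimum
cut functions of graphs are the simplest case (Corollary~\ref{graphs}). More
generally, the conclusion of the F-conjecture holds for every divisor
assembled in this way from F-nef functions on at most eight marks
(Corollary~\ref{eight}).

\bigskip
\noindent\textit{Nef cones in higher dimension}

For $d\ge2$ the divisor classes on $\bP^d[n]$ correspond bijectively to the
functions $h$ on $n+1$ marks.

\begin{theorem*}[\ref{fm}]
Under this bijection, the nef (resp.\ semiample) classes on $\bP^d[n]$ are
exactly the nef (resp.\ semiample) functions.
\end{theorem*}

These cones are therefore independent of $d\ge 2$, and the evident action of
$S_n$ on them extends to $S_{n+1}$. We obtain similar descriptions for
$T_{d,n}$, and for $X[n]$ when $X$ has trivial Albanese variety and its cone
of curves is generated by lines (Corollaries~\ref{tdn} and~\ref{lines}).

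These results stop short of determining the nef cone of $\M_{0,n}$ itself.
Two related problems that we have not been able to settle are stated in
Section~\ref{open}.

\section{Divisors as functions on splits}

Let $V$ be a finite set with $|V|\ge2$. We write $AB$ for $A\cup B$, and $i$
for $\{i\}$. A \emph{split function} on $V$ is a map $h:2^V\to\R$ with
$h(\emptyset)=0$ and $h(S)=h(V\setminus S)$. We set
\[
g_h(S)=\tfrac12\Big(\sum_{i\in S}h(i)-h(S)\Big).
\]
A split $\{S,V\setminus S\}$ is \emph{stable} if each side has at least two
elements. It then defines a boundary divisor
$\delta_S=\delta_{V\setminus S}$ of $\M_{0,V}$. For $|V|\ge4$ put
\begin{equation}\label{class}
L(h)=\tfrac12\Big(\sum_{\text{stable splits}}h(S)\,\delta_S
-\sum_{i\in V}h(i)\,\psi_i\Big).
\end{equation}
Up to the factor $\frac12$, this is the convention of \cite[\S2]{Alep}. For
$|V|\le3$ we take $\M_{0,V}$ to be a point and $L(h)=0$.

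We use the following standard facts \cite{Keel,KM,AC}.

\begin{enumerate}
\item[(a)] Every divisor class has the form $L(h)$. Let $c_{ab}(S)$ be $1$
if $S$ contains exactly one of $a,b$, and $0$ otherwise. Then $L(c_{ab})=0$.

\item[(b)] A one-dimensional stratum $C_{A,B,C,D}$ corresponds to a
partition of $V$ into four nonempty sets. The degree of $2L(h)$ on it is
\[
h(AB)+h(AC)+h(BC)-h(A)-h(B)-h(C)-h(D).
\]

\item[(c)] For a map $\phi:V\to W$, define $\phi_*h(S)=h(\phi^{-1}S)$. If
$\phi$ is injective, $L(\phi_*h)$ is the pullback of $L(h)$ by the forgetful
map $\M_{0,W}\to\M_{0,V}$. If $\phi$ is surjective, it is the pullback by
the map $\M_{0,W}\to\M_{0,V}$ that attaches a fixed tail with marks
$\phi^{-1}(w)$ at each $w$ with $|\phi^{-1}(w)|\ge2$.
\end{enumerate}

\begin{defn}
Suppose that $h$ satisfies the \emph{pair inequalities}
\begin{equation}\label{pair}
h(ab)\le h(a)+h(b)\qquad\text{for all }a\ne b\text{ in }V.
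\end{equation}
We call $h$ \emph{F-nef} if the degrees in (b) are nonnegative, and
\emph{nef} if $L(h)$ is nef. We call it \emph{semiample} if it takes
rational values and a positive multiple of $L(h)$ is base point free.
\end{defn}

Adding $c_{ab}$ to $h$ raises $g_h(ab)$ by one. It changes neither $L(h)$
nor the value of $g_h$ on any other pair. So the pair inequalities restrict
the representative $h$, and place no restriction on the class $L(h)$.

\begin{lemma}\label{submod}
An F-nef function is nonnegative and submodular, that is,
$h(A)+h(B)\ge h(A\cup B)+h(A\cap B)$ for all $A,B\subset V$.
\end{lemma}

\begin{proof}
Write $V=\{a\}\sqcup\{b\}\sqcup C\sqcup D$. By (b),
\[
h(Ca)+h(Cb)-h(C)-h(Cab)=2g_h(ab)+2L(h)\cdot C_{a,b,C,D},
\]
where the last term is omitted if $C$ or $D$ is empty. The right side is
nonnegative, and these local inequalities imply submodularity. In
particular $2h(S)=h(S)+h(V\setminus S)\ge0$.
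\end{proof}

\begin{lemma}\label{linear}
The nef functions are closed under sums and under $h\mapsto\phi_*h$, for
every map $\phi$. So are the semiample functions.
\end{lemma}

\begin{proof}
The pair inequalities for $\phi_*h$ follow from Lemma~\ref{submod}. For the
condition on the class, factor $\phi$ as a surjection followed by an
injection and apply (c). (If $\phi$ is constant, then $\phi_*h=0$.)
\end{proof}

\begin{lemma}\label{dense}
The cone of nef functions is the closure of the set of semiample functions.
\end{lemma}

\begin{proof}
The nef functions form a closed cone that contains the semiample ones. The
functions with $L(h)$ ample and all pair inequalities strict form a nonempty
open set, whose rational points are semiample. If $h_0$ lies in this set and
$h$ is nef, then $h+\epsilon h_0$ lies in it for every $\epsilon>0$.
\end{proof}

\section{Sections as invariants}

In this section $|V|\ge4$. We describe the linear system $|L(h)|$ by
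classical invariants. Descriptions of this kind are well known, and we
include proofs of the precise statements that we need.

\subsection{Orders along the diagonals}

Let $v_i=(x_i,y_i)$, for $i\in V$, be vector variables, and let
$[ab]=x_ay_b-x_by_a$. By an \emph{invariant} of multidegree $(e_i)$ we mean
a nonzero $\SL_2$-invariant element of $k[x_i,y_i][\,[ab]^{-1}:a\neq b\,]$
that is homogeneous of degree $e_i$ in each $v_i$.

For $|S|\ge2$, let $\ord_SF$ be the order of an invariant $F$ along the
diagonal $\Delta_S\subset(\bP^1)^V$. For $|S|\le1$, put $\ord_SF=0$. Define
\[
s_F(S)=\sum_{i\in S}e_i-2\ord_SF .
\]
Then $s_{FG}=s_F+s_G$ and $s_{[ab]}=c_{ab}$.

\begin{lemma}\label{order}
If $F$ is a polynomial invariant, then $\ord_SF$ is the least degree of a
monomial of $F$ in the variables $(x_i)_{i\in S}$. For every invariant $F$,
the function $s_F$ is a split function.
\end{lemma}

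\begin{proof}
The locus $\{x_i=0:i\in S\}$ sweeps out $\Delta_S$ under $\SL_2$, and the
multiplicity of $F$ is constant on orbits. This gives the first statement.
The same statement holds with the $y_i$ in place of the $x_i$.

For the second statement we may assume that $F$ is a polynomial. By
invariance under the diagonal torus, each of its monomials has total degree
$\frac12\sum_Ve_i$ in the $x_i$. So a monomial of degree $r$ in
$(x_i)_{i\in S}$ has degree
$r+\frac12\big(\sum_{i\notin S}e_i-\sum_{i\in S}e_i\big)$ in
$(y_i)_{i\notin S}$. Taking minima gives $s_F(S)=s_F(V\setminus S)$.
\end{proof}

\subsection{The divisor of an invariant}

Let $h$ be a split function with even integer values, and let $F$ be an
invariant of multidegree $(h(i))$. Write $F^\circ$ for the closure in
$\M_{0,V}$ of the divisor of $F$ on $M_{0,V}$, and put
\[
Z_h(F)=F^\circ+\tfrac12\sum_{\text{stable splits}}
\big(h(S)-s_F(S)\big)\delta_S .
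\]
The coefficient of $\delta_S$ is also equal to $\ord_SF-g_h(S)$.

Fix a set $\tau\subset V$ of three marks. Placing them at $0,1,\infty$
defines a morphism $\rho_\tau:\M_{0,V}\to(\bP^1)^V$, whose nonconstant
components are forgetful maps to $\M_{0,4}$. Call a set $S$
\emph{$\tau$-small} if $|S|\ge2$ and $|S\cap\tau|\le1$. Every stable split
has exactly one $\tau$-small side.

\begin{lemma}\label{chart}
Regard $F$ as a rational section of a line bundle on $(\bP^1)^V$. Then
\[
\dv(\rho_\tau^*F)=Z_h(F)+\sum_{S\ \tau\text{-small}}g_h(S)\,\delta_S .
\]
\end{lemma}

\begin{proof}
Let $S$ be $\tau$-small. Take a general family in which the points of $S$
are $z_0+tz_i$ and the other points are fixed. At $t=0$ it meets $\delta_S$
transversally at a general point, and $F$ has order $\ord_SF$ along it. The
points of $\tau$ remain distinct at $t=0$, so the change of coordinate that
moves them to $0,1,\infty$ is regular there. Hence $\rho_\tau^*F$ has order
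$\ord_SF$ along $\delta_S$.
\end{proof}

Let $R(h)$ be the set of invariants $F$ of multidegree $(h(i))$ with
$s_F\le h$. Equivalently, $\ord_SF\ge g_h(S)$ for all $S$. On unstable
splits $s_F=h$ holds automatically, by Lemma~\ref{order}.

\begin{proposition}\label{sections}
Suppose that $h$ has even integer values and satisfies \eqref{pair}. Then
the elements of $R(h)$ are polynomials, and
\[
|L(h)|=\{Z_h(F):F\in R(h)\}.
\]
\end{proposition}

\begin{proof}
If $F\in R(h)$, then $\ord_{ab}F\ge g_h(ab)\ge0$ for every pair, so $F$ has
no poles.

There is a Laurent monomial $M=\prod[ab]^{w_{ab}}$ of multidegree $(h(i))$,
because $[ia][ib]/[ab]$ has degree two in $v_i$ and degree zero in the other
variables. The function $s_M=\sum w_{ab}c_{ab}$ agrees with $h$ on
singletons. So $Z_h(M)$ has class $L(h-s_M)=L(h)$.

The quotients $F/M$, for invariants $F$ of this multidegree, are exactly the
nonzero regular functions on $M_{0,V}$. By Lemma~\ref{chart},
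$\dv(F/M)=Z_h(F)-Z_h(M)$. Since $Z_h(M)$ is supported on the boundary, the
effective divisors equivalent to it are the effective divisors $Z_h(F)$.
\end{proof}

\section{Splitting off a marked point}

\subsection{The main theorem}

Let $|V|\ge3$, let $j\in V$, and put $W=V\setminus\{j\}$.

\begin{theorem}\label{split}
Let $h$ be a nef (resp.\ semiample) function on $V$. Then
\[
h^j(S)=\min\{h(S),h(Sj)\},\qquad S\subset W,
\]
is a nef (resp.\ semiample) function on $W$.
\end{theorem}

We first dispose of the elementary part of the statement.

\begin{lemma}\label{easy}
If $h$ is nef, then $h^j$ is a split function satisfying the pair
inequalities. If moreover $h(ij)\le h(i)$ for some $i\in W$, then
$h^j=\phi_*h$, where $\phi:V\to W$ fixes $W$ and sends $j$ to $i$.
\end{lemma}

\begin{proof}
The symmetry of $h^j$ follows from that of $h$, and $h^j(\emptyset)=0$
because $h\ge0$. Given $a\ne b$ in $W$, choose $A\in\{a,aj\}$ and
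$B\in\{b,bj\}$ at which the minima are attained. By Lemma~\ref{submod},
\[
h^j(a)+h^j(b)=h(A)+h(B)\ge h(A\cup B)\ge h^j(ab).
\]
Suppose that $h(ij)\le h(i)$. Submodularity gives $h(Sj)\le h(S)$ for every
$S\subset W$ containing $i$. So $h^j$ and $\phi_*h$ agree on these sets, and
by symmetry they agree everywhere.
\end{proof}

For the next three lemmas, assume that $h$ is nef with even integer values,
that $|W|\ge4$, and that
\begin{equation}\label{assume}
h(ij)>h(i)\qquad\text{for all }i\in W.
\end{equation}
Write $g=g_h$ and $e=h(j)$. Then $e>0$, and $h^j(i)=h(i)$ for $i\in W$. An
element $F\in R(h)$ is a binary form of degree $e$ in $v_j$:
\[
F=\sum_{a=0}^eF_a\,x_j^ay_j^{e-a},\qquad F_a\in k[x_i,y_i:i\in W].
\]

\begin{lemma}\label{vanish}
Let $I$ be an $\SL_2$-invariant polynomial on the space of binary forms of
degree $e$, homogeneous of degree $m>0$. If $F\in R(h)$, then
$G=I(F_0,\dots,F_e)$ is either zero or an element of $R(mh^j)$.
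\end{lemma}

\begin{proof}
The polynomial $G$ is $\SL_2$-invariant, of degree $mh(i)=mh^j(i)$ in $v_i$.
Let $S\subset W$. By Lemma~\ref{order}, every monomial of $F_a$ has degree
at least $g(S)$, and also at least $g(Sj)-a$, in the variables
$(x_i)_{i\in S}$. Since $I$ is invariant under the diagonal torus, each of
its monomials $F_{a_1}\cdots F_{a_m}$ has $\sum a_r=me/2$. Therefore
\[
\ord_SG\ge m\max\{g(S),\ g(Sj)-e/2\}.
\]
This is the inequality $s_G(S)\le m\min\{h(S),h(Sj)\}$.
\end{proof}

Now fix a point $p\in\M_{0,W}$. Let $\pi:\M_{0,V}\to\M_{0,W}$ forget $j$,
and let $\Gamma=\pi^{-1}(p)$ be the corresponding stable curve. A component
$\Gamma_0$ of $\Gamma$ partitions $W$ into \emph{branches}, one for each of
its special points. The branch at a mark is that mark, and the branch at a
node is the set of marks beyond the node. We write $q_B\in\Gamma_0$ for the
special point with branch $B$.

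\begin{lemma}\label{center}
There is a component $\Gamma_0$ of $\Gamma$ such that $h(S)\le h(Sj)$
whenever $S$ is contained in a branch of $\Gamma_0$.
\end{lemma}

\begin{proof}
Let an edge of the dual tree of $\Gamma$ separate $B$ from
$B'=W\setminus B$. Since $h(Bj)=h(B')$ and $h(B'j)=h(B)$, we can name the
two sides so that $h(B)\le h(Bj)$. Orient the edge away from $B$.

An oriented finite tree has a vertex with no outgoing edge. Let $\Gamma_0$
be the corresponding component. Then $h(B)\le h(Bj)$ for its branches at
nodes, and by \eqref{assume} the same holds for its branches at marks. For
$S\subset B$, submodularity gives $h(Sj)-h(S)\ge h(Bj)-h(B)\ge0$.
\end{proof}

Fix such a component, and let $\tau\subset W$ consist of three marks from
distinct branches. Let $\cS$ be the collection of $\tau$-small sets
$S\subset W$ with $p\in\delta_S$. Each of them is contained in a branch.

Choose an open neighborhood $U$ of $p$ with the following properties:
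\begin{enumerate}
\item the only boundary divisors meeting $U$ are the $\delta_S$ with
$S\in\cS$, and each has an equation $t_S$ on $U$;
\item the components of $\rho_\tau:U\to(\bP^1)^W$ lift to maps
$v_i:U\to k^2\setminus\{0\}$.
\end{enumerate}
For $F\in R(h)$ put
\begin{equation}\label{normalized}
u=\prod_{S\in\cS}t_S^{g(S)},\qquad
f=u^{-1}F\big((v_i)_{i\in W},\,v_j\big).
\end{equation}
Thus $f$ is a binary form in $v_j$ whose coefficients are rational functions
on $U$. Finally, $\pi$ and the $j$th component of $\rho_\tau$ define a
proper birational morphism $\beta:\pi^{-1}(U)\to U\times\bP^1$. It maps
$\Gamma_0$ isomorphically onto $\{p\}\times\bP^1$, and we use it to identify
the two.

\begin{lemma}\label{limit}
The coefficients of $f$ are regular on $U$. If $Z_h(F)$ does not contain
$\Gamma_0$, then the value $f_p$ of $f$ at $p$ is a nonzero binary form, and
\[
\dv(f_p)=Z_h(F)|_{\Gamma_0}+\sum_{\text{branches }B}m_B\,q_B,
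\qquad 0\le m_B\le e/2 .
\]
\end{lemma}

\begin{proof}
For $S\subset W$ put
\[
m_S=g(Sj)-g(S)=\tfrac12\big(e+h(S)-h(Sj)\big).
\]
This is nonnegative by submodularity. By Lemma~\ref{center}, it is at most
$e/2$ when $S$ lies in a branch.

The boundary divisors of $\M_{0,V}$ that meet $\pi^{-1}(U)$ are $\delta_S$
and $\delta_{Sj}$ for $S\in\cS$, and $\delta_{ij}$ for $i\in W$. All of these
index sets are $\tau$-small, and $\pi^*\delta_S=\delta_S+\delta_{Sj}$. So
Lemma~\ref{chart} gives
\[
\dv(\beta^*f)=Z_h(F)+\sum_{S\in\cS}m_S\,\delta_{Sj}
+\sum_{i\in W}m_i\,\delta_{ij}
\]
on $\pi^{-1}(U)$. This divisor is effective, so $f$ is regular on
$U\times\bP^1$.

It remains to restrict to $\Gamma_0$. If $S$ is a proper subset of a branch,
then $\delta_{Sj}$ is disjoint from $\Gamma_0$. If $B$ is a branch, then
$\delta_{Bj}$ cuts out the reduced point $q_B$. At a mark this holds because
$\delta_{Bj}$ is a section of $\pi$. At a node, the universal curve has
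local equation $\xi\eta=t_B$ with $\xi$ a coordinate on $\Gamma_0$, and
$\delta_{Bj}$ is defined by $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
The map $h\mapsto h^j$ is continuous, so by Lemma~\ref{dense} it suffices to
treat a semiample $h$. By Lemmas~\ref{easy} and~\ref{linear}, we may assume
that $|W|\ge4$ and that \eqref{assume} holds. After scaling, $h/2$ has even
integer values and $L(h/2)$ is base point free.

Fix $p\in\M_{0,W}$, and choose $\Gamma_0$, $\tau$ and $U$ as above. The same
choices serve for $h$ and for $h/2$. By Proposition~\ref{sections}, there is
$F'\in R(h/2)$ whose divisor $Z'=Z_{h/2}(F')$ contains none of the points
$q_B$. There is then $F''\in R(h/2)$ whose divisor contains none of the
$q_B$ and no point of the finite set $Z'\cap\Gamma_0$.

Let $F=F'F''\in R(h)$. The forms \eqref{normalized} satisfy $f=f'f''$. By
Lemma~\ref{limit} for $h/2$, the forms $f'_p$ and $f''_p$ are nonzero of
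degree $e/2$. Each has multiplicity at most $e/4$ at every $q_B$, and they
have no common root elsewhere. Hence $f_p$ has degree $e$ and no root of
multiplicity greater than $e/2$. By Lemma~\ref{hilbert}, there is an
invariant $I$ of some degree $m>0$ with $I(f_p)\ne0$.

Let $G=I(F)$. On $U$ we have $\rho_\tau^*G=u^mI(f)$. So $G\ne0$, and
$G\in R(mh^j)$ by Lemma~\ref{vanish}. For $S\in\cS$, Lemma~\ref{center}
gives $h^j(S)=h(S)$, and hence $g_{mh^j}(S)=mg(S)$. By Lemma~\ref{chart},
\[
Z_{mh^j}(G)|_U=\dv(\rho_\tau^*G)-m\sum_{S\in\cS}g(S)\,\delta_S=\dv I(f).
\]
So this member of $|mL(h^j)|$ does not pass through $p$. Since $p$ was
arbitrary and $\M_{0,W}$ is noetherian, some positive multiple of $L(h^j)$
is base point free.
\end{proof}

\subsection{Networks}

A \emph{network} consists of a finite set $W$ of at least two
\emph{terminals}, a finite set $Q$ of \emph{interior marks}, and finitely
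many split functions $h_a$ on sets $V_a$, together with arbitrary maps
$\phi_a:V_a\to W\sqcup Q$. Its \emph{value} is the function
\[
h(S)=\min_{J\subset Q}\ \sum_ah_a\big(\phi_a^{-1}(S\cup J)\big),
\qquad S\subset W .
\]

\begin{theorem}\label{network}
If every $h_a$ is nef (resp.\ semiample), then so is the value of the
network.
\end{theorem}

\begin{proof}
By Lemma~\ref{linear}, the function $\sum_a\phi_{a*}h_a$ on $W\sqcup Q$ is
nef (resp.\ semiample). Apply Theorem~\ref{split} to the elements of $Q$ one
after another.
\end{proof}

\begin{corollary}\label{graphs}
Let $W$ be a set of vertices of a finite graph with nonnegative rational
edge weights. Let $h(S)$ be the least weight of a cut separating $S$ from
$W\setminus S$. Then $h$ is semiample.
\end{corollary}

\begin{proof}
A weighted edge is a semiample function on a set of two elements.
\end{proof}

\begin{corollary}\label{eight}
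If every $h_a$ is F-nef and $|V_a|\le8$, then the value of the network is
nef.
\end{corollary}

\begin{proof}
Each $h_a$ is nef, by the F-conjecture for at most eight marks
\cite{KM,FeM}.
\end{proof}

\begin{example}
A star with edge weights $w_i$ gives $h(S)=\min\{w(S),w(W\setminus S)\}$,
where $w(S)=\sum_{i\in S}w_i$. If each $w_i$ is less than $w(W)/2$, then
$L(h)$ is the pullback of the polarization of the GIT quotient of
$(\bP^1)^W$ with these weights.
\end{example}

\begin{example}
Let $h$ be any nef function on $W$, and let $w_i\ge0$. Make the marks of $h$
interior, and join the $i$th of them to a new terminal by an edge of weight
$w_i$. We find that
\[
S\longmapsto\min_{T\subset W}\big(h(T)+w(S\triangle T)\big)
\]
is nef. So every nef divisor lies in a piecewise linear family of nef
divisors indexed by weights on the marks.
\end{example}

\begin{example}\label{six}
On six marks, let $h$ be $1$ on singletons and $2$ on stable splits. This
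function is F-nef, hence nef. It is not the cut function of a graph. Indeed,
it violates the inequality
\[
\sum_{i\in\mathbb{Z}/5}h(\{i,i+1,i+2\})\ge
\sum_{i\in\mathbb{Z}/5}h(\{i,i+1\})+h(\mathbb{Z}/5),
\]
which holds for all cut functions \cite{BNO}. Thus Corollary~\ref{eight}
goes beyond graphs.
\end{example}

\begin{remark}
If $F$ is a monomial in the brackets, then the roots of $F$ as a form in
$v_j$ are marked points. The pairing of roots in Lemma~\ref{hilbert} then
amounts to splitting off the edges at a vertex of a multigraph. Accordingly,
Corollary~\ref{graphs} can also be deduced from the multiflow theorems of
Lov\'asz, Cherkassky and Karzanov--Lomonosov \cite{Lov,Che,KL}, together with
the criteria for boundary semiampleness in \cite{GM,Fed}. That route is not
available for Theorem~\ref{split}, since a nef class need not be an
effective sum of boundary divisors \cite{Pix}.
\end{remark}

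\section{The nef cones of $T_{d,n}$ and $X[n]$}

Let $n\ge3$, let $N=\{1,\dots,n\}$, and let $V=N\cup\{\infty\}$. Let
$X\subset\bP^r$ be a smooth irreducible projective variety of dimension
$d\ge2$, with hyperplane class $H$. We write $p_i:X[n]\to X$ for the
projections, and $D(S)$ for the boundary divisors, where $S\subset N$ and
$|S|\ge2$. All sums over $S$ in this section have this range.

We recall from \cite{FM} that $X[n]$ is the closure of the configuration
space in the product of the blowups of the $X^S$ along their small
diagonals. The scheme-theoretic preimage in $X[n]$ of the diagonal
$\Delta_S$ is the divisor
\begin{equation}\label{preimage}
E_S=\sum_{T\supset S}D(T).
\end{equation}
The order of a function along $D(S)$ is its order along $\Delta_S$.

Following \cite{CGK}, we write $\delta_S$ for the restriction of the class
of $D(S)$ to $T_{d,n}$. For $d\ge2$ these classes form a basis of
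$N^1(T_{d,n})$. On $T_{1,n}=\M_{0,V}$ they are the boundary classes,
together with $\delta_N=-\psi_\infty$. For a split function $h$ on $V$, fact
(a) gives
\begin{equation}\label{rooted}
L(h)=L\Big(h-\sum_{i\in N}h(i)c_{i\infty}\Big)=-\sum_Sg_h(S)\,\delta_S .
\end{equation}

\subsection{Comparison with genus zero}

For a split function $h$ on $V$ define
\[
L_X(h)=\sum_{i\in N}h(i)\,p_i^*H-\sum_Sg_h(S)\,D(S).
\]
For $X=\bP^d$, the map $L_X$ is an isomorphism from the space of split
functions onto $N^1(X[n])$.

\begin{theorem}\label{fm}
If $h$ is nef (resp.\ semiample), then so is $L_X(h)$. If $X$ contains a
line, the converse holds.
\end{theorem}

We prove the two directions separately.

\begin{proposition}\label{lift}
If $h$ has even integer values, satisfies \eqref{pair}, and $L(h)$ is base
point free, then $L_X(h)$ is base point free.
\end{proposition}

\begin{proof}
Write $g=g_h$, and fix $p\in X[n]$. Choose an arc
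$\operatorname{Spec}k[[t]]\to X[n]$ with closed point $p$ and generic point
in the configuration space. Let $q_i\in X(k[[t]])$ be its projections. Let
$\mu_T$ be the order of $D(T)$ along the arc, and let $\nu_{ab}$ be the
order of $E_{ab}$. The ideal of $\Delta_S$ is the sum of the ideals of the
$\Delta_{ab}$ with $a,b\in S$. So \eqref{preimage} gives
\begin{equation}\label{mu}
\sum_{T\supset S}\mu_T=\min_{a\neq b\in S}\nu_{ab}.
\end{equation}

Choose a linear form $\ell_0$ that vanishes at no $q_i(0)$, and then a
general linear form $\ell_1$. The power series $z_i=(\ell_1/\ell_0)(q_i)$
satisfy $\ord_t(z_a-z_b)=\nu_{ab}$. The system \eqref{mu} has a unique
solution. Hence $\mu_T$ is the number of integers $m\ge1$ for which $T$ is a
full congruence class of the $z_i$ modulo $t^m$.

The points $(z_1,\dots,z_n,\infty)$ define an arc in $\M_{0,V}$. Blowing up
the collisions of the sections $z_i$ repeatedly produces one node for each
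of these congruence classes. So this arc meets $\delta_T$ with multiplicity
$\mu_T$, for every $T\ne N$.

Choose $F\in R(h)$ such that $Z_h(F)$ misses the closed point of the arc in
$\M_{0,V}$. Substituting $v_i=(p_i^*\ell_1,p_i^*\ell_0)$ and
$v_\infty=(1,0)$ in $F$ gives a section $\sigma$ of
$\bigotimes_ip_i^*\cO(h(i)H)$. It vanishes to order at least $g(S)$ along
$D(S)$, because $\ord_SF\ge g(S)$. So it defines a section of $L_X(h)$. This
section is nonzero at $p$ if $\sigma$ has order exactly $\sum_Tg(T)\mu_T$
along the arc.

To compute this order, let $M=\prod[ab]^{w_{ab}}$ be a Laurent monomial with
the multidegree of $F$, and put
$w(T)=\ord_TM=\sum_{\{a,b\}\subset T}w_{ab}$. The brackets $[a\infty]$ are
units along the arc. Hence, by \eqref{mu},
\[
\ord_tM=\sum_{\{a,b\}\subset N}w_{ab}\nu_{ab}=\sum_Tw(T)\mu_T .
\]
Since $\dv(F/M)=Z_h(F)-Z_h(M)$, we also have
\[
\ord_t(F/M)=\sum_{T\ne N}\big(g(T)-w(T)\big)\mu_T .
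\]
Finally $w(N)=g(N)$, because $s_M(N)=s_M(\infty)=h(\infty)=h(N)$. Adding the
two equations gives $\ord_t\sigma=\sum_Tg(T)\mu_T$.
\end{proof}

In what follows, $g$ denotes a real function on the subsets of $N$ that
vanishes on sets with at most one element.

\begin{lemma}\label{restrict}
\leavevmode
\begin{enumerate}
\item If $-\sum g(S)\delta_S$ is nef (resp.\ semiample) on $T_{d,n}$, then
it is so on $T_{1,n}$, and $g(ab)\ge0$ for all $a\ne b$ in $N$.
\item If $\sum p_i^*A_i-\sum g(S)D(S)$ is nef on $X[n]$ and
$\Lambda\subset X$ is a line, then
$A_i\cdot\Lambda\ge g(N)-g(N\setminus i)$ for all $i\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line $\Lambda\subset X$ gives an embedding $\Lambda[n]\subset X[n]$. Each
$E_S$ restricts to $E_S$, so by \eqref{preimage} each $D(S)$ restricts to
$D(S)$. Taking $X=\bP^d$, we obtain an embedding $T_{1,n}\subset T_{d,n}$
under which $\delta_S$ restricts to $\delta_S$. This proves the first claim
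of (1).

Next take a line in the factor $T_{d,2}=\bP^{d-1}$ of the boundary divisor
$\delta_{ab}\cong T_{d,2}\times T_{d,n-1}$, over a general point of the
other factor. Along this line only the tangent direction between $a$ and $b$
varies. So $E_{ab}$ has degree $-1$ on it, and every other $E_S$ has degree
zero. The same is then true of the $\delta_S$, and the given class has degree
$g(ab)$. This proves (1).

For (2), fix a point of $\Lambda[N\setminus i]$ at which all the marks lie
over one point $\lambda\in\Lambda$. Letting the $i$th point move along
$\Lambda$ gives a curve $\gamma\cong\Lambda$ in $\Lambda[n]$. If $i\notin S$,
then $E_S$ is pulled back from $\Lambda[N\setminus i]$, so
$E_S\cdot\gamma=0$. If $i\in S$, then $E_S$ cuts out the reduced point
$\lambda$, so $E_S\cdot\gamma=1$. By \eqref{preimage}, we get
$D(N)\cdot\gamma=1$ and $D(N\setminus i)\cdot\gamma=-1$, and the other $D(S)$
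have degree zero. The given class therefore has degree
$A_i\cdot\Lambda-g(N)+g(N\setminus i)$ on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fm}]
The first statement follows from Proposition~\ref{lift} and
Lemma~\ref{dense}.

For the converse, restrict $L_X(h)$ to $T_{d,n}$. By
Lemma~\ref{restrict}(1) and \eqref{rooted}, the class $L(h)$ is nef (resp.\
semiample), and the pair inequalities hold for pairs in $N$. Since
$h(i\infty)=h(N\setminus i)$ and $h(\infty)=h(N)$, the pair inequality for
$i,\infty$ is equivalent to
\begin{equation}\label{atinfinity}
h(i)\ge g_h(N)-g_h(N\setminus i).
\end{equation}
This holds by Lemma~\ref{restrict}(2).
\end{proof}

\subsection{Consequences}

Given $g$, put $e_i=g(N)-g(N\setminus i)$. Let $h_g$ be the split function
on $V$ defined by
\[
h_g(S)=\sum_{i\in S}e_i-2g(S),\qquad S\subset N .
\]
Then $g_{h_g}=g$ on subsets of $N$, and \eqref{atinfinity} is an equality
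for $h_g$.

\begin{corollary}\label{tdn}
For $d\ge2$, the class $-\sum g(S)\delta_S$ on $T_{d,n}$ is nef (resp.\
semiample) if and only if $h_g$ is. The map that records the restriction to
$T_{1,n}$ and the numbers $g(ab)$ is a linear isomorphism
\[
\operatorname{Nef}(T_{d,n})\cong
\operatorname{Nef}(\M_{0,n+1})\times\R_{\ge0}^{\binom n2}.
\]
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{restrict}(1). For sufficiency, restrict
$L_{\bP^d}(h_g)$ to $T_{d,n}$. The linear map in the statement is
surjective, since adding $c_{ab}$ to a split function changes $g(ab)$
without changing the class on $T_{1,n}$ or the other pair values. Its source
and target both have dimension $2^n-n-1$.
\end{proof}

\begin{corollary}\label{lines}
Suppose that $X$ has trivial Albanese variety and that its cone of curves is
generated by lines. Then every class on $X[n]$ has the form
$\sum p_i^*A_i-\sum g(S)D(S)$. Such a class is nef if and only if $h_g$ is
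nef and every $A_i-e_iH$ is nef on $X$.
\end{corollary}

\begin{proof}
The first hypothesis gives $N^1(X^n)=N^1(X)^n$, and $X[n]$ is an iterated
blowup of $X^n$ with exceptional divisors $D(S)$. The class equals
$L_X(h_g)+\sum p_i^*(A_i-e_iH)$, so the conditions are sufficient by
Theorem~\ref{fm}. They are necessary by Lemma~\ref{restrict}.
\end{proof}

This applies, for example, to flag varieties in their minimal embeddings and
to smooth cubic surfaces. We can now say how far the inequalities of the
F-conjecture describe the higher-dimensional cones.

\begin{corollary}\label{sandwich}
Let $d\ge2$, and identify $N^1(\bP^d[n])$ with the split functions on $n+1$
marks. Then
\[
\{\text{minimum cut functions}\}\subset\operatorname{Nef}(\bP^d[n])
\subset\{\text{F-nef functions}\}.
\]
The first inclusion is strict for $n\ge5$. The second is an equality for
$n\le7$. It is strict for all large $n$, and in characteristic $7$ for all
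$n\ge16$. The statements about the second inclusion also hold for the nef
cone of $T_{d,n}$ inside the cone of classes with $h_g$ F-nef.
\end{corollary}

\begin{proof}
The inclusions follow from Corollary~\ref{graphs} and Theorem~\ref{fm}, by
passing to a limit when the edge weights are irrational. The function of
Example~\ref{six}, extended to more marks by Lemma~\ref{linear}, shows that
the first is strict.

Every class on $\M_{0,n+1}$ has a representative satisfying the pair
inequalities. So the second inclusion is an equality if and only if the
F-conjecture holds for $\M_{0,n+1}$. By Corollary~\ref{tdn}, the same is
true for $T_{d,n}$. The conjecture holds for at most eight marks
\cite{KM,FeM}. It fails for all large numbers of marks in characteristic
zero \cite[Corollary 1.2]{Ale0} and in positive characteristic, with $17$
marks sufficing in characteristic $7$ \cite[Corollary 1.3 and
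Lemma 2.5]{Alep}.
\end{proof}

\subsection{Open problems}\label{open}

Two questions about $\M_{0,n}$ survive the failure of the F-conjecture, and
the methods above answer neither. The first is whether every F-nef divisor
has an effective multiple. The second, which comes from the work of Bruno
and Mella \cite{BM}, is whether every fibration of $\M_{0,n}$ is a product
of forgetful maps, up to a birational modification of the base.
Theorem~\ref{split} makes new sections out of known ones. Both questions
appear to require sections obtained from numerical hypotheses alone.

\section{Appendix}

\subsection{Semistable binary forms}

The following is part of Hilbert's description of the null cone of binary
forms. We include a proof valid in every characteristic.

\begin{lemma}\label{hilbert}
Let $f$ be a nonzero binary form of even degree $e>0$ with no root of
multiplicity greater than $e/2$. Then $I(f)\ne0$ for some homogeneous
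$\SL_2$-invariant polynomial $I$ of positive degree.
\end{lemma}

\begin{proof}
For variable linear forms $l_1,\dots,l_e$ put
\[
P=\prod_{a=1}^{e/2}\det(l_a,l_{a+e/2}),\qquad
\prod_{\sigma\in S_e}(Y-\sigma P)=Y^{e!}+\sum_{m\ge1}I_mY^{e!-m}.
\]
Each $I_m$ is $\SL_2$-invariant, symmetric in the $l_a$, and of degree $m$
in each of them. By the fundamental theorem on symmetric functions, it is a
homogeneous polynomial of degree $m$ in the coefficients of
$l_1\cdots l_e$.

Now write $f=l_1\cdots l_e$, with proportional factors listed consecutively.
By hypothesis $l_a$ and $l_{a+e/2}$ are never proportional, so $P\ne0$. The
polynomial in $Y$ thus has a nonzero root, and some $I_m(f)$ is nonzero.
\end{proof}

\end{document}
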